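\documentclass[10pt]{article}
\usepackage{amsmath,amsthm}

\def\C{\mathbf{C}}
\def\Q{\mathbf{Q}}
\def\Z{\mathbf{Z}}
\def\rmN{\mathrm{N}}
\def\rmh{\mathrm{h}}
\DeclareMathOperator{\Imag}{Im}

\newtheorem{theorem}[equation]{\indent Theorem}
\newtheorem{lemma}[equation]{\indent Lemma}
\newtheorem{proposition}[equation]{\indent Proposition}

\begin{document}

\begin{center}
{\Large\bf Twisted Thue equations in the almost totally\\[1mm]
imaginary case: a short proof}

\bigskip
{\it Claude. Autonomous unpublished manuscript}
\end{center}

\section*{Abstract}
Let $K=\Q(\alpha)$ be a number field of degree at least $3$ with at most one real embedding. Each unit $\varepsilon$ for which $\alpha\varepsilon$ generates $K$ gives an irreducible binary form $F_\varepsilon$ vanishing at $(\alpha\varepsilon,1)$. Levesque and Waldschmidt bounded the solutions $(x,y,\varepsilon)$ of $|F_\varepsilon(x,y)|\le m$, $xy\ne0$, by an effectively computable power of $m$. We give a short proof of their theorem, with no division into cases. It uses Dirichlet's unit theorem and one classical estimate for linear forms in logarithms.

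\section{The main theorem}\label{S:main}

Fix a number field $K=\Q(\alpha)$ of degree $d\ge3$, with ring of integers $\Z_K$, and write $\rmh$ for the absolute logarithmic height. If $\varepsilon\in\Z_K^\times$ and $\alpha\varepsilon$ generates $K$, let $F_\varepsilon(X,Y)\in\Z[X,Y]$ be the form obtained by homogenizing the minimal polynomial of $\alpha\varepsilon$ over $\Z$.

Levesque and Waldschmidt \cite{LW1} deduced from the subspace theorem that only finitely many triples $(x,y,\varepsilon)$ with $xy\ne0$ satisfy $|F_\varepsilon(x,y)|\le m$. They made this effective for cubic fields of unit rank one in \cite{LW2}, and then proved the following result \cite[Theorem 2]{LW3}.

\begin{theorem}[Levesque--Waldschmidt]\label{T:main}
Assume that at most one embedding of $K$ into $\C$ is real. Let $m\ge2$, and let $(x,y,\varepsilon)\in\Z^2\times\Z_K^\times$ satisfy $xy\ne0$, $\Q(\alpha\varepsilon)=K$ and $|F_\varepsilon(x,y)|\le m$. Then
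$$
\max\{|x|,\;|y|,\;e^{\rmh(\alpha\varepsilon)}\}\le m^{\kappa_1},
$$
where $\kappa_1>0$ is effectively computable and depends only on $\alpha$.
\end{theorem}

It is convenient to prove a version in terms of norms, in which $\alpha$ no longer appears. Theorem \ref{T:main} is deduced from it in \S\ref{S:end}.

\begin{theorem}\label{T:norm}
Keep the assumption on $K$. Let $m\ge2$, let $\theta\in\Z_K$ generate $K$, and let $x,y$ be nonzero rational integers. If
$$
|\rmN_{K/\Q}(\theta)|\le m\quad\hbox{and}\quad|\rmN_{K/\Q}(x-\theta y)|\le m,
$$
then $\max\{|x|,\;|y|,\;e^{\rmh(\theta)}\}\le m^{\kappa_2}$, where $\kappa_2>0$ is effectively computable and depends only on $K$.
\end{theorem}

The idea is geometric. For a nonreal conjugate $\theta_i$ of $\theta$, consider the triangle with vertices $0$, $x$, $\theta_iy$. By Baker's theory none of its angles is very small, so its three sides have comparable lengths (\S\ref{S:imaginary}). At most one conjugate is left over, and the two norms control it. It follows that $\rmh(\theta)$ is small (\S\ref{S:height}), and then the usual argument for a single Thue equation applies (\S\ref{S:Siegel}).

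The proof in \cite{LW3} passes to the reciprocal polynomial, selects four extremal embeddings, and compares the exponents of two units through five separate diophantine arguments. These steps are not needed here. We write down one linear form in logarithms, in Lemma \ref{L:gap}, and we use that lemma at two points.

The ingredients have precedents. Lemmas \ref{L:units} and \ref{L:gap} are of a standard kind; for close relatives see \cite[Lemma A.15]{ST}, \cite[Lemma 3]{LW4} and \cite[\S3.2]{LW5}. The two identities of \S\ref{S:imaginary} are the elimination formulae of \cite[\S5.1]{LW3}, written for a pair of complex conjugate embeddings. Estimates for the individual conjugates of $x-\theta y$ occur in \cite{LW4,LW5}, which allow any field but restrict the units. Showing that a number has small height because all its conjugates have moderate size, and then absorbing it into the coefficients of a three-term equation, is the principle of the ``matching'' of Bajpai and Bennett \cite{BB,Baj}. Finally, \S\ref{S:Siegel} is the classical argument of Baker and Fel'dman \cite{Fe} (compare \cite[Theorem 3]{BG}), which we give in full. The simplification comes from treating all imaginary embeddings at once and then taking norms.

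\section{Tools}\label{S:tools}

Let $L\subset\C$ be the Galois closure of $K$, let $D$ be its degree, and put $\rmN=\rmN_{L/\Q}$. From now on, constants are positive, effectively computable, and depend only on $K$ unless we say otherwise. We write $X\ll Y$ if $X\le\kappa Y$ for such a constant $\kappa$, and $X=O(Y)$ if $|X|\ll Y$.

We freely use the basic properties of the height \cite[Chapter 3]{W}. Conjugate numbers have the same height, and for $u,v\in L^\times$ we have $\rmh(uv^{\pm1})\le\rmh(u)+\rmh(v)$ and $\rmh(u\pm v)\le\rmh(u)+\rmh(v)+\log2$, as well as
\begin{equation}\label{E:height}
\bigl|\log|u|\bigr|\le D\,\rmh(u),\qquad\log|\rmN(u)|\le D\,\rmh(u).
\end{equation}
The height of an algebraic integer is the mean of $\log\max\{1,|u'|\}$ over its conjugates $u'$.

\subsection{Reduction modulo units}

Fix a fundamental system of units $\epsilon_1,\dots,\epsilon_r$ of $L$.

\begin{lemma}\label{L:units}
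Every nonzero $u\in\Z_L$ can be written $u=\varrho\,\epsilon_1^{c_1}\cdots\epsilon_r^{c_r}$ with $\varrho\in\Z_L$, $c_j\in\Z$ and
$$
\rmh(\varrho)\ll1+\log|\rmN(u)|,\qquad|c_j|\ll1+\rmh(u).
$$
\end{lemma}

\begin{proof}[\indent Proof]
By Dirichlet's unit theorem, the linear system
$$
\sum_{j=1}^rt_j\log|\varphi(\epsilon_j)|=\log|\varphi(u)|-\frac1D\log|\rmN(u)|,
$$
where $\varphi$ runs over the embeddings of $L$ into $\C$, has a unique real solution. Its matrix is fixed, so $|t_j|\ll\rmh(u)$ by (\ref{E:height}). Take $c_j=\lfloor t_j\rfloor$. The resulting $\varrho$ is an algebraic integer with $\log|\varphi(\varrho)|=D^{-1}\log|\rmN(u)|+O(1)$ for every $\varphi$.
\end{proof}

\subsection{Diophantine tool}

The only deep result we use is the following consequence of Matveev's estimate \cite[Corollary 2.3]{Ma}; see also \cite[Theorem 1.1]{Bu}. The estimate from \cite[Chapter 9]{W} on which \cite{LW3} relies would serve equally well.

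\begin{proposition}\label{P:Baker}
Let $\lambda_1,\dots,\lambda_s$ be nonzero complex numbers with $e^{\lambda_j}\in L$, and let $b_1,\dots,b_s\in\Z$ with $b_s=1$. Let $A_1,\dots,A_s,B$ be real numbers with
$$
A_j\ge\max\{1,\;D\,\rmh(e^{\lambda_j}),\;|\lambda_j|\},\qquad B\ge|b_j|A_j/A_s\qquad(1\le j\le s).
$$
If $\Lambda=b_1\lambda_1+\cdots+b_s\lambda_s$ is not zero, then
$$
\log|\Lambda|\ge-\kappa_3A_1\cdots A_s\log(eB),
$$
where $\kappa_3$ is effectively computable in terms of $s$ and $D$.
\end{proposition}

It implies that distinct algebraic integers of small norm cannot be very close.

\begin{lemma}\label{L:gap}
There is a constant $\kappa_4$ with the following property. Let $1\le M\le H$, and let $u,v$ be distinct nonzero elements of $\Z_L$ of height at most $H$, with $|\rmN(u)|\le e^M$ and $|\rmN(v)|\le e^M$. Then
$$
|u-v|\ge|u|\exp\bigl\{-\kappa_4\sqrt{HM}\bigr\}.
$$
\end{lemma}

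\begin{proof}[\indent Proof]
Taking $\kappa_4\ge1$, we may assume $|v/u-1|\le1/2$. The principal logarithm $\Lambda$ of $v/u$ then satisfies
$$
0<|\Lambda|\le2|v/u-1|\le1.
$$
Lemma \ref{L:units}, applied to $u$ and $v$, gives $v/u=\gamma\,\epsilon_1^{c_1}\cdots\epsilon_r^{c_r}$ with $\rmh(\gamma)\ll M$ and $|c_j|\ll H$. Hence, for some $c_0\in\Z$,
$$
\Lambda=c_0\log(-1)+c_1\log\epsilon_1+\cdots+c_r\log\epsilon_r+\log\gamma,
$$
where the logarithms on the right have imaginary parts in $(0,2\pi]$. We have $|\log\gamma|\ll M$ by (\ref{E:height}), and so $|c_0|\ll H$. Apply Proposition \ref{P:Baker} with $s=r+2$, taking for $A_1,\dots,A_{s-1}$ constants, for $A_s$ a constant times $M$, and for $B$ a constant times $H/M$. We obtain
$$
-\log|\Lambda|\ll M\log(eH/M)\le2\sqrt{HM},
$$
and the lemma follows.
\end{proof}

\section{The parameters \boldmath$M$, $H$, $E$}\label{S:parameters}

Let $m,\theta,x,y$ be as in Theorem \ref{T:norm}. Since $\theta$ generates $K$, its conjugates $\theta_1,\dots,\theta_d$ are distinct and at most one of them is real. Number them so that $\theta_2,\dots,\theta_d$ are not real; it will not matter whether $\theta_1$ is real. Set $\beta_i=x-\theta_iy$. The $\theta_i$ and $\beta_i$ are nonzero elements of $\Z_L$. Define
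$$
M=2\log m,\qquad H=\max\{M,\;\log|x|,\;\log|y|,\;\rmh(\theta)\},\qquad E=\sqrt{HM},
$$
so that $1\le M\le E\le H$. We have to prove $H\ll M$.

For positive numbers $P$ and $Q$, write
$$
P\approx Q\quad\hbox{if}\quad\log(P/Q)=O(E).
$$
A bounded number of such relations may be multiplied or divided, and one may take roots. The norms of $\theta$ and $x-\theta y$ are nonzero integers of absolute value at most $m$, so
\begin{equation}\label{E:norms}
|\theta_1\cdots\theta_d|\approx1,\qquad|\beta_1\cdots\beta_d|\approx1.
\end{equation}

\section{The imaginary embeddings}\label{S:imaginary}

\begin{lemma}\label{L:triangle}
For $2\le i\le d$ we have $|\theta_iy|\approx|\beta_i|\approx|x|$.
\end{lemma}

\begin{proof}[\indent Proof]
Since $x$ and $y$ are real,
$$
\Imag(\beta_i)=-y\Imag(\theta_i),\qquad\Imag(\theta_i\overline{\beta_i})=x\Imag(\theta_i).
$$
Let $u$ be any of $\theta_i$, $\beta_i$, $\theta_i\overline{\beta_i}$. As $xy\Imag(\theta_i)\ne0$, the numbers $u$ and $\overline u$ are distinct elements of $\Z_L$. Their height is $O(H)$, and $\log|\rmN(\overline u)|=\log|\rmN(u)|\ll M$. Apply Lemma \ref{L:gap} to $u$ and $\overline u$, with $(M,H)$ multiplied by a constant. Together with $|\Imag(u)|\le|u|$, it gives $|\Imag(u)|\approx|u|$. The two identities therefore yield $|\beta_i|\approx|y\theta_i|$ and $|\theta_i\beta_i|\approx|x\theta_i|$.
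\end{proof}

\section{An upper bound for \boldmath$\rmh(\theta)$}\label{S:height}

Substituting Lemma \ref{L:triangle} into (\ref{E:norms}), we find for the remaining embedding
\begin{equation}\label{E:first}
|x^{d-1}\theta_1y|\approx|y|^d,\qquad|x^{d-1}\beta_1|\approx1.
\end{equation}

\begin{lemma}\label{L:theta}
We have $|x|\approx|y|$ and $\rmh(\theta)\ll E$.
\end{lemma}

\begin{proof}[\indent Proof]
Apply the triangle inequality to $x^d=x^{d-1}\theta_1y+x^{d-1}\beta_1$. By (\ref{E:first}),
$$
|x|^d\le e^{O(E)}\bigl(|y|^d+1\bigr)\quad\hbox{and}\quad|y|^d\le e^{O(E)}\bigl(|x|^d+1\bigr).
$$
Since $|x|,|y|\ge1$, this gives $|x|\approx|y|$. Now $|\theta_i|\approx1$ for $i\ge2$ by Lemma \ref{L:triangle}, and then for $i=1$ by (\ref{E:norms}). As $\theta$ is an algebraic integer, $\rmh(\theta)\ll E$.
\end{proof}

\section{An upper bound for \boldmath$|x|$}\label{S:Siegel}

\begin{lemma}\label{L:x}
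We have $\log|x|\ll\sqrt{HE}$.
\end{lemma}

\begin{proof}[\indent Proof]
Set $u=(\theta_3-\theta_1)\beta_2$ and $v=(\theta_2-\theta_1)\beta_3$. Siegel's identity reads
$$
u-v=(\theta_3-\theta_2)\beta_1.
$$
Thus $u$ and $v$ are distinct nonzero elements of $\Z_L$, of height $O(H)$. For $i\ne j$, Lemma \ref{L:theta} gives $\rmh(\theta_i-\theta_j)\ll E$. By (\ref{E:height}),
$$
|\theta_i-\theta_j|\approx1\quad\hbox{and}\quad\log|\rmN(\theta_i-\theta_j)|\ll E.
$$
The first of these estimates, with Lemma \ref{L:triangle} and (\ref{E:first}), shows that
$$
\frac{|u|}{|u-v|}\approx\frac{|\beta_2|}{|\beta_1|}\approx|x|^d.
$$
The second shows that $\log|\rmN(u)|$ and $\log|\rmN(v)|$ are $O(E)$. So Lemma \ref{L:gap} applies with a constant multiple of $(E,H)$ in place of $(M,H)$, and it gives $d\log|x|\ll\sqrt{HE}+E\le2\sqrt{HE}$.
\end{proof}

\section{End of the proofs}\label{S:end}

\begin{proof}[\indent Proof of Theorem \ref{T:norm}]
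Recall that $M\le E\le\sqrt{HE}$. By Lemmas \ref{L:theta} and \ref{L:x}, each of the four numbers in the definition of $H$ is $O(\sqrt{HE})$. Hence
$$
H\ll\sqrt{HE}=H^{3/4}M^{1/4},
$$
that is, $H\ll M=2\log m$.
\end{proof}

\begin{proof}[\indent Proof of Theorem \ref{T:main}]
Let $a$ be the least positive integer with $a\alpha\in\Z_K$. Since $F_\varepsilon(x,y)$ is $\rmN_{K/\Q}(x-\alpha\varepsilon y)$ times a nonzero integer, this norm is at most $m$ in absolute value. Theorem \ref{T:norm} therefore applies to $\theta=a\alpha\varepsilon$ and the pair $(ax,y)$, with $m$ replaced by
$$
m'=a^d\max\{m,\;|\rmN_{K/\Q}(\alpha)|\}.
$$
As $\rmh(\alpha\varepsilon)\le\rmh(\theta)+\log a$, we get
$$
\max\{|x|,\;|y|,\;e^{\rmh(\alpha\varepsilon)}\}\le a\,(m')^{\kappa_2}.
$$
Because $m\ge2$, the right side is at most $m^{\kappa_1}$, with $\kappa_1$ effectively computable in terms of $\alpha$.
\end{proof}

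\end{document}
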